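\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\U}{{\rm U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Sb}{\overline S}
\newcommand{\Dop}{\Delta^{\rm op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{\Large\bf Meromorphic $K$-matrices for twisted Yangians}
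\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal $K$-matrix of a twisted Yangian is a formal power series
which diverges in general. We solve the problem of summing this series
for all symmetric pairs $(\g,\kk)$ with $\g$ simple and for all
finite-dimensional representations, irreducible or not.
The series is shown to be a rational matrix times a central factor
obeying a first order difference equation. It has two Borel sums, which
are meromorphic and satisfy the reflection equation and the fusion
relations exactly. Their ratio is constant on the blocks of the category
of finite-dimensional modules over the twisted Yangian.
\end{abstract}

\section{Introduction}

Integrable models on a half-line are governed by the
{\it reflection equation\/}
\begin{equation}\label{re}
R(u-v)\,K_2(v)\,\Rt(u+v)\,K_1(u)=K_1(u)\,\Rt(u+v)\,K_2(v)\,R(u-v);
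\end{equation}
see Cherednik~\cite{c} and Sklyanin~\cite{s}. Here $R(u)$ is a solution
of the Yang--Baxter equation, $\Rt(u)$ is its twist in one tensor factor,
and the {\it $K$-matrix\/} $K(u)$ describes the boundary. The equation
determines $K(u)$ at best up to a scalar factor. A boundary scattering
matrix must also be compatible with fusion and crossing; see
Ghoshal--Zamolodchikov~\cite{gz}. These conditions do constrain the
factor, and in known examples with rational $R$-matrices it is a product
of Gamma functions; see e.g. MacKay--Short~\cite{ms}.

In the absence of a boundary, all such conditions are encoded in the
{\it universal $R$-matrix\/} of the Yangian $\Y(\g)$, introduced by
Drinfeld~\cite{d1}. It is a formal series in $u^{-1}$, which is
proportional to a rational function on a tensor product of irreducible
finite-dimensional modules. Gautam, Toledano Laredo and
Wendlandt~\cite{gtw} showed that no rational $R$-matrix can be both
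natural and compatible with tensor products. They constructed instead two
meromorphic $R$-matrices, defined for all finite-dimensional modules,
whose asymptotic expansion is Drinfeld's series. For quantum affine
algebras the corresponding series converges and is meromorphic; see
Frenkel--Reshetikhin~\cite{fr} and Kazhdan--Soibelman~\cite{ks}.

The symmetry of a model with a boundary is a {\it twisted Yangian\/},
a coideal subalgebra of $\Y(\g)$ attached to a symmetric pair.
For the classical Lie algebras these were studied by Olshanski~\cite{o},
Molev--Ragoucy~\cite{mr} and Guay--Regelskis~\cite{gr}. For general $\g$
see Delius--MacKay--Short~\cite{dms}, Belliard--Regelskis~\cite{br} and
Lu~\cite{lu}. Universal $K$-matrices for quantum groups are due to
Bao--Wang~\cite{bw}, Balagovi\'c--Kolb~\cite{bk} and Kolb~\cite{k}, and
their spectral versions to Appel--Vlaar~\cite{av}. Recently Appel, Li,
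Prze\'zdziecki and Vlaar~\cite{alpv} constructed meromorphic abelian
$K$-matrices for quantum loop algebras and raised the question whether
the full $K$-matrix is meromorphic. For twisted Yangians, universal
$K$-matrices are the subject of the preprint \cite{uk}. Here the analytic
question takes a different form, because the series has zero radius of
convergence in general. One has to find meromorphic functions which have
this series as an asymptotic expansion and retain all its algebraic
properties. We know of no earlier solution to this problem.

In this paper we solve it for every involution of a simple Lie algebra.
We work with the operator-valued $K$-matrix $B(u)$, which acts on
$M\ot V$ for any finite-dimensional modules $M$ and $V$ over the twisted
Yangian and the Yangian, respectively. We prove that $B(u)$ is a rational
matrix times a series $\Phi(u)$ whose coefficients are central module
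endomorphisms, and that $\Phi(u+h)\Phi(u)^{-1}$ is rational, where $h$ is
the dual Coxeter number; see Theorem~\ref{thm:fact}. This leads to two
meromorphic $K$-matrices $B^{\pm}(u)$. They are given by infinite
products and are uniquely characterized by their properties; see
Theorem~\ref{thm:sum}. For irreducible modules the products reduce to
Gamma functions.

The ratio of the two $K$-matrices is a trigonometric function. It
measures the divergence of the series, and it takes the same value on all
composition factors of an indecomposable module; see
Corollaries~\ref{cor:stokes} and \ref{cor:link}. This is a boundary
version of the elliptic central characters of Etingof and Moura~\cite{em}.

Our new results are those of Section~\ref{sec:rep}. To make the paper
self-contained, we give in Section~\ref{sec:alg} a short construction of
the formal $K$-matrix and of the twisted Yangian. We claim no priority
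for their existence, and we use no results of \cite{lu} or \cite{uk}.
The idea of deriving a difference equation from crossing symmetry is
taken from the theory of $R$-matrices \cite{fr,ks}, and that of studying
intertwiners at large values of the spectral parameter from
\cite{d1,ks,av}. Our arguments involve no case-by-case analysis and no
Gauss decomposition of the $K$-matrix.

\section{Definitions and preliminaries}
\label{sec:def}

Let $\g$ be a simple complex Lie algebra with dual Coxeter number $h$.
Normalize the invariant form $(\,,)$ so that the long roots have square
length $2$. Let $\Omega\in\g\ot\g$ and $C\in\U(\g)$ be the corresponding
Casimir elements. The {\it Yangian\/} $\Y=\Y(\g)$ is generated by $\U(\g)$
and elements $J(x)$ depending linearly on $x\in\g$. They satisfy
$[x,J(y)]=J([x,y])$ and further relations, which are preserved by the
automorphisms of $\g$ and by the sign change $J(x)\mapsto -J(x)$;
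see \cite{d1}, \cite[Section~12.1]{cp}. It is a Hopf algebra containing
$\U(\g)$ as a Hopf subalgebra, with $\ve(J(x))=0$ and
\[
\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac12\,[x\ot1,\Omega],\qquad
S(J(x))=-J(x)+\tfrac h2\,x .
\]

Define a filtration $\Y_0\subset\Y_1\subset\cdots$ by $\deg x=0$ and
$\deg J(x)=1$, and equip the tensor powers of $\Y$ with the total
filtration. By the Poincar\'e--Birkhoff--Witt theorem \cite{lev} we have
$\Y_0=\U(\g)$, and $\gr\Y\cong\U(\g[t])$ as Hopf algebras, with $J(x)$
corresponding to $xt$. The image of an element in the graded algebra
will be called its {\it symbol\/}.

The maps $\tau_a:x\mapsto x$, $J(x)\mapsto J(x)+ax$ are Hopf algebra
automorphisms, and $S^2=\tau_{-h}$. If $y\in\Y_m$, then the coefficient
of $a^i$ in $\tau_a(y)$ lies in $\Y_{m-i}$, and the symbols of these
coefficients are obtained from that of $y$ by the substitution
$t\mapsto t+a$. Put $\Sb=S\,\tau_{h/2}$, so that $\Sb(x)=-x$ and
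$\Sb(J(x))=-J(x)$. This is an involution which reverses both the product
and the coproduct. It commutes with $\tau_a$ and induces the antipode of
$\U(\g[t])$.

We use the following theorem of Drinfeld \cite{d1}; a complete proof is
given in \cite{gtw}. There is a unique series
$R(u)=1+\sum_{r\geq1}R^{(r)}u^{-r}$ with $R^{(r)}\in\Y\ot\Y$ such that
\begin{gather}
R(u)\,(\tau_u\ot1)\Delta(y)=(\tau_u\ot1)\Dop(y)\,R(u),\qquad y\in\Y,
\label{Rint}\\
(\Delta\ot1)R(u)=R_{13}(u)R_{23}(u),\qquad
(1\ot\Delta)R(u)=R_{13}(u)R_{12}(u).\label{Rcab}
\end{gather}
Moreover, $R^{(r)}\in(\Y\ot\Y)_{r-1}$ has symbol
$\Omega\,(t_2-t_1)^{r-1}$, and
\begin{gather}
R_{21}(-u)R(u)=1,\qquad (\tau_a\ot\tau_b)R(u)=R(u+a-b),\nonumber\\
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).\label{ybe}
\end{gather}
As usual, \eqref{Rcab} implies that $(S\ot S)R(u)=R(u)$ and
$(\ve\ot1)R(u)=(1\ot\ve)R(u)=1$.

Identities such as \eqref{re} and \eqref{ybe} are understood degree by
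degree. The part of a given total degree in $u,v$ on either side is a
finite sum of tensors with coefficients in $\C(u,v)$. Hence it is enough
to verify such an identity after expansion in one region. It may then be
re-expanded in another region, or restricted to the line $u=v$ if no
denominator vanishes there.

Now fix an automorphism $\theta$ of $\g$ with $\theta^2=1$, possibly
$\theta=1$. Let $\g=\kk\oplus\pp$ be the decomposition into the
eigenspaces for $1$ and $-1$, and let $C_{\kk}$ be the Casimir element of
$\kk$ for the restricted form. We extend $\theta$ to a Hopf algebra
automorphism of $\Y$, and we define another involutive automorphism by
\[
\psi(x)=\theta(x),\qquad \psi(J(x))=-J(\theta(x)).
\]
It commutes with $\theta$ and $\Sb$, and satisfies
$\Delta\psi=(\psi\ot\psi)\Dop$ and $\psi\tau_a=\tau_{-a}\psi$. It induces
the involution $\sigma:x\,t^m\mapsto\theta(x)(-t)^m$ of $\g[t]$. Set
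\[
\Rt(u)=(\psi\ot1)R(-u).
\]

\begin{prop}\label{prop:Rt}
The series $\Rt(u)$ is fixed by $\Sb\ot\Sb$ and $\theta\ot\theta$, and
\begin{gather}
\Rt_{21}(u)=\Rt(u),\qquad (\psi\ot\psi)\Rt(-u)=\Rt(u)^{-1},\qquad
(\tau_a\ot\tau_b)\Rt(u)=\Rt(u+a+b),\label{Rtsym}\\
(\Delta\ot1)\Rt(u)=\Rt_{23}(u)\Rt_{13}(u),\qquad
(1\ot\Delta)\Rt(u)=\Rt_{13}(u)\Rt_{12}(u).\label{Rtcab}
\end{gather}
\end{prop}

\begin{proof}
The series $(\theta\ot\theta)R(u)$ and $(\psi\ot\psi)R(-u)^{-1}$ satisfy
\eqref{Rint} and \eqref{Rcab}, so both are equal to $R(u)$. In particular,
\begin{equation}\label{psipsi}
(\psi\ot\psi)R(u)=R(-u)^{-1}=R_{21}(u).
\end{equation}
All the statements now follow by applying $\psi$ to the first tensor
factor in the properties of $R(u)$ listed above.
\end{proof}

Finally, we recall some facts on Borel summation; see
\cite[Chapter~5]{sau}. The Borel transform of
$\sum_{r\geq0}f_ru^{-r-1}$ is $\sum_{r\geq0}f_r\zeta^r/r!$. We call
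$f\in\C((u^{-1}))$ {\it summable\/} if the Borel transform $\hat f$ of its
part of negative degree converges near $0$ and continues to the two
half-planes $\pm\re\zeta>0$, with at most exponential growth in their
closed subsectors. The Laplace transform then produces two {\it sums\/}
$f^{\pm}(u)$. For each $\delta>0$ they are holomorphic for large $|u|$ in
the sectors $|\arg(\pm u)|\leq\pi-\delta$, and are asymptotic to $f$ there.

The summable series form an algebra containing the convergent series. It
is stable under the substitutions $u\mapsto cu+a$ with
$c\in\mathbb R^{\times}$, $a\in\C$, and under exponentiation of series of
negative degree. The maps $f\mapsto f^{\pm}$ respect all these
operations, except that they are interchanged when $c<0$. On convergent
series they give the usual sum. We apply them to matrices entry by entry.

For a finite-dimensional algebra $Z$ we write $Z(u)=Z\ot\C(u)$ and regard
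it as a subalgebra of $Z((u^{-1}))$.

\begin{prop}\label{prop:diff}
Let $Z$ be a finite-dimensional commutative algebra.

{\rm(i)} Each invertible element of $Z((u^{-1}))$ is the product of an
invertible element of $Z(u)$ and an element of $1+u^{-1}Z[[u^{-1}]]$.

{\rm(ii)} Suppose that $\Phi(u)\in1+u^{-1}Z[[u^{-1}]]$ and that
$r(u)=\Phi(u+h)\Phi(u)^{-1}$ lies in $Z(u)$. Then $\Phi(u)$ is summable,
and its sums are the meromorphic functions
\begin{equation}\label{prod}
\Phi^{+}(u)=\prod_{n\geq0}r(u+nh)^{-1},\qquad
\Phi^{-}(u)=\prod_{n\geq1}r(u-nh).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $Z$ is local, with nilpotent maximal ideal
$\mathfrak m$. An invertible series has the form $f\exp\nu$ with
$f\in\C((u^{-1}))^{\times}$ and $\nu\in\mathfrak m((u^{-1}))$. Splitting
off the leading monomial of $f$ and the polynomial part of $\nu$
gives (i).

In (ii) we have $r(u)=1+O(u^{-2})$. Hence $g=\log r$ converges at
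infinity, and $\hat g$ is an entire function of exponential type which
vanishes at $0$. For $\varphi=\log\Phi$ the relation
$\varphi(u+h)-\varphi(u)=g(u)$ gives
\[
\hat\varphi(\zeta)=\frac{\hat g(\zeta)}{e^{-h\zeta}-1}.
\]
This function is regular at $0$, and its poles are purely imaginary. So
$\varphi$ is summable, and therefore so is $\Phi$. The sums satisfy
$\Phi^{\pm}(u+h)=r(u)\Phi^{\pm}(u)$ and tend to $1$ as
$\re u\to\pm\infty$. Iterating the equation yields \eqref{prod}. Since
$r(u)=1+O(u^{-2})$, the products define meromorphic functions on $\C$.
\end{proof}

\section{Algebraic structure of the $K$-matrices}
\label{sec:alg}

We first obtain the formal $K$-matrix as a solution of the fusion
relation, and then use it to generate the twisted Yangian.

\subsection{Universal $K$-matrix}

For $y,z\in\Y$ set $dy=\Delta(y)-y\ot1-1\ot y$ and
$(y\ot z)^*=\Sb(z)\ot\Sb(y)$. Then $*$ is an anti-automorphism of
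$\Y\ot\Y$, and $\Delta(y)^*=\Delta(\Sb y)$. Call $e\in\Y\ot\Y$ a
{\it cocycle\/} if
\begin{equation}\label{cocycle}
e\ot1+(\Delta\ot1)e=1\ot e+(1\ot\Delta)e .
\end{equation}
Every element $dy$ is a cocycle.

\begin{lem}\label{lem:coc}
{\rm(i)} If $dy=0$ and $\Sb y=y$, then $y=0$.

{\rm(ii)} If $e\in(\Y\ot\Y)_m$ is a cocycle with $e^*=e$, then $e=dy$ for
some $y\in\Y_m$ with $\Sb y=y$.
\end{lem}

\begin{proof}
In (i) the symbol of $y$ is a primitive element of $\U(\g[t])$ fixed by
the antipode, so it is zero.

In (ii) the symbol $\bar e$ is a cocycle for $\U(\g[t])$. By
\cite[Proposition~2.2]{d2}, every cocycle for an enveloping algebra is
the sum of a coboundary and an element of the exterior square of the Lie
algebra. Thus $\bar e=d\bar y+\omega$, where $\bar y$ and
$\omega\in\Lambda^2\g[t]$ are homogeneous of degree $m$. Since
$\omega^*=-\omega$ and $\bar e^{\,*}=\bar e$, we get
$\bar e=\frac12\,d(\bar y+S\bar y)$. Lift $\bar y$ to $y\in\Y_m$. Then
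$e-\frac12\,d(y+\Sb y)$ is a $*$-invariant cocycle in $(\Y\ot\Y)_{m-1}$,
and we conclude by induction on $m$.
\end{proof}

\begin{thm}\label{thm:K}
There is a unique series $K(u)=1+\sum_{r\geq1}K^{(r)}u^{-r}$ with
coefficients in $\Y$ such that $\Sb K(u)=K(u)$ and
\begin{equation}\label{Kfus}
\Delta K(u)=K_2(u)\,\Rt(2u)\,K_1(u).
\end{equation}
We have $K^{(r)}\in\Y_{r-1}$, $K^{(1)}=\frac14C-\frac12C_{\kk}$ and
\begin{equation}\label{Kprop}
\theta K(u)=K(u),\qquad \tau_aK(u)=K(u+a),\qquad \psi(K(-u))\,K(u)=1.
\end{equation}
Furthermore, $K(u)$ satisfies the reflection equation \eqref{re}.
\end{thm}

\begin{proof}
If two solutions agree modulo $u^{-r}$, then Lemma~\ref{lem:coc}(i)
applies to the difference of their coefficients at $u^{-r}$. This proves
uniqueness.

Suppose that we have found an $\Sb$-invariant polynomial $K$ in $u^{-1}$
of degree less than $r$, with $K^{(i)}\in\Y_{i-1}$ for $i\geq1$, such that
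\begin{equation}\label{error}
K_2\,\Rt\,K_1-\Delta K=e\,u^{-r}+O(u^{-r-1}),
\end{equation}
where $\Rt=\Rt(2u)$. Then $e\in(\Y\ot\Y)_{r-1}$. The left hand side is
$*$-invariant by Proposition~\ref{prop:Rt}, so $e^*=e$. Put
$P=K_3\Rt_{23}\Rt_{13}K_2\Rt_{12}K_1$, and note that $K_2$ commutes with
$\Rt_{13}$. Applying \eqref{error} twice and using \eqref{Rtcab}, we find
that modulo $u^{-r-1}$
\begin{align*}
(\Delta\ot1)\Delta K&\equiv P-\big(e\ot1+(\Delta\ot1)e\big)u^{-r},\\
(1\ot\Delta)\Delta K&\equiv P-\big(1\ot e+(1\ot\Delta)e\big)u^{-r}.
\end{align*}
Hence $e$ is a cocycle. By Lemma~\ref{lem:coc}(ii), $e=dK^{(r)}$ for an
$\Sb$-invariant $K^{(r)}\in\Y_{r-1}$. The polynomial $K+K^{(r)}u^{-r}$
satisfies \eqref{Kfus} modulo $u^{-r-1}$, and existence follows.
For $r=1$ we have
$e=-\frac12(\theta\ot1)\Omega=d\big(\frac14C-\frac12C_{\kk}\big)$.

By Proposition~\ref{prop:Rt}, each of the series $\theta K(u)$,
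$\tau_aK(u-a)$ and $\psi(K(-u))^{-1}$ is $\Sb$-invariant and satisfies
\eqref{Kfus}. So \eqref{Kprop} follows from uniqueness.

Finally, \eqref{Kfus}, \eqref{Kprop} and \eqref{Rtsym} give
\begin{align*}
(\tau_a\ot1)\Delta K(v)&=K_2(v)\,\Rt(2v+a)\,K_1(v+a),\\
(\tau_a\ot1)\Dop K(v)&=K_1(v+a)\,\Rt(2v+a)\,K_2(v).
\end{align*}
By \eqref{Rint}, the series $R(a)$ intertwines the left hand sides.
With $a=u-v$ this is \eqref{re}, expanded in the region
$|v|\gg|u-v|$. Therefore \eqref{re} holds degree by degree.
\end{proof}

\subsection{Coideal subalgebra $\B\subset\Y$}

Introduce the series
\begin{equation}\label{Bdef}
B(u)=\Rt(u)\,K_2(u)\,R(-u)=1+\sum_{r\geq1}B^{(r)}u^{-r},\qquad
B^{(r)}\in\Y\ot\Y .
\end{equation}
Define the {\it twisted Yangian\/} $\B$ as the unital subalgebra of $\Y$
generated by the elements $(1\ot f)B^{(r)}$, where $r\geq1$ and $f$ runs
over the linear functionals on $\Y$. Thus $B^{(r)}\in\B\ot\Y$.

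Formula \eqref{Bdef} is the universal form of the product
$T(u)\,G\,T^{-1}(-u)$ of \cite{s,mr}; cf.\ also \cite{k}. We derive the
coideal property from it, and compare $\B$ with a twisted current
algebra by means of the filtration, following the method of
\cite[Section~3]{mr}.

\begin{thm}\label{thm:B}
We have $\Delta(\B)\subseteq\B\ot\Y$, and
\begin{gather}
(\Delta\ot1)B(u)=\Rt_{23}(u)\,B_{13}(u)\,R_{23}(-u),\label{B1}\\
(1\ot\Delta)B(u)=B_{13}(u)\,\Rt_{23}(2u)\,B_{12}(u),\label{B2}\\
(1\ot\tau_a)B(u)=B(u+a),\qquad (1\ot\psi)B(-u)=B(u)^{-1},\label{B3}\\
B(u)\,(1\ot\tau_u)\Delta(b)=(1\ot\tau_u\psi)\Delta(b)\,B(u),
\qquad b\in\B.\label{B4}
\end{gather}
\end{thm}

\begin{proof}
Relation \eqref{B1} follows from \eqref{Rcab} and \eqref{Rtcab}, and it
implies the coideal property. Next,
\[
(1\ot\Delta)B(u)=\Rt_{13}(u)K_3(u)\cdot
\Rt_{12}(u)\Rt_{23}(2u)R_{13}(-u)\cdot K_2(u)R_{12}(-u).
\]
Apply $\psi$ to the second tensor factor of the Yang--Baxter equation
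\[
R_{21}(-u)R_{23}(-2u)R_{13}(-u)=R_{13}(-u)R_{23}(-2u)R_{21}(-u).
\]
As $\Rt_{21}=\Rt_{12}$, the result allows us to reverse the three middle
factors above. This gives \eqref{B2}. Relations \eqref{B3} follow from
\eqref{Rtsym}, \eqref{psipsi} and \eqref{Kprop}.

To prove \eqref{B4}, observe that
\begin{align*}
(\tau_u\ot1)B(v)&=\Rt(u+v)\,K_2(v)\,R(u-v),\\
(\tau_u\psi\ot1)B(v)&=R(u-v)\,K_2(v)\,\Rt(u+v).
\end{align*}
Therefore the reflection equation \eqref{re}, expanded in the region
$|v|\gg|u|$, says that
\begin{equation}\label{Kint}
K(u)\,\tau_u(b)=\tau_u\psi(b)\,K(u)
\end{equation}
for the generators $b$ of $\B$. Hence \eqref{Kint} holds for all
$b\in\B$. Now we have
\begin{align}
R(-u)\,(1\ot\tau_u)\Delta(b)&=(1\ot\tau_u)\Dop(b)\,R(-u),\label{Rint2}\\
K_2(u)\,(1\ot\tau_u)\Dop(b)&=(1\ot\tau_u\psi)\Dop(b)\,K_2(u),\nonumber\\
\Rt(u)\,(1\ot\tau_u\psi)\Dop(b)&=(1\ot\tau_u\psi)\Delta(b)\,\Rt(u).\nonumber
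\end{align}
The first and third relations hold for all $b\in\Y$ by \eqref{Rint};
in the third we use $\Rt(u)=(1\ot\psi)R_{21}(-u)$. The second follows
from \eqref{Kint}, because $\Dop(b)\in\Y\ot\B$. Together they give
\eqref{B4}.
\end{proof}

The next proposition identifies $\B$ with the algebra considered in
\cite{dms,br}, up to the choice of left or right coideals. We equip $\B$
with the filtration induced from $\Y$.

\begin{prop}\label{prop:gr}
We have $\gr\B=\U(\g[t]^{\sigma})$. If $\theta\neq1$, then $\B$ is
generated by $\kk$ and the elements
\begin{equation}\label{gens}
J(y)+\tfrac14\,[C_{\kk},y],\qquad y\in\pp .
\end{equation}
\end{prop}

\begin{proof}
The symbol of $B^{(r)}\in(\Y\ot\Y)_{r-1}$ is the sum of the symbol of
$1\ot K^{(r)}$ and
\[
-(1\ot1+\sigma\ot1)\big(\Omega\,(t_1-t_2)^{r-1}\big).
\]
Take $x\in\g$ and a functional $f$ whose restriction to $\g$ is
$(x,\cdot)$. After subtracting a constant, the element $(1\ot f)B^{(r)}$
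of $\Y_{r-1}$ has symbol $-(1+\sigma)(x\,t^{r-1})$. So $\gr\B$ contains
$\g[t]^{\sigma}$.

Conversely, if $b\in\B\cap\Y_m$, then the constant term of \eqref{Kint}
shows that $b-\psi(b)\in\Y_{m-1}$. So $\gr\B$ is fixed pointwise by
$\sigma$. It is also a right coideal subalgebra of the cocommutative
bialgebra $\U(\g[t])$, hence a subbialgebra. By the Milnor--Moore theorem
it is generated by its primitive elements, and these lie in
$\g[t]^{\sigma}$. This proves the first statement. In particular,
$\kk\subset\B$.

The series $B(u)$ is fixed by $\theta\ot\theta$, so $\B$ is
$\theta$-stable. For $y\in\pp$ we can therefore find
$b=J(y)+z\in\B$ with $z\in\U(\g)$ and $\theta(z)=-z$. Then
$\psi(b)=J(y)-z$, and the constant term of \eqref{Kint} gives
$2z=[y,K^{(1)}]$. Hence $b$ is the element \eqref{gens}. If
$\theta\neq1$, then $[\pp,\pp]=\kk$ and $[\kk,\pp]=\pp$. So $\kk$ and
$\pp\,t$ generate $\g[t]^{\sigma}$, which proves the second statement.
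\end{proof}

\noindent{\it Remark\/}. If $\chi$ is a one-dimensional representation of
$\B$, then $(\chi\ot1)\Delta$ maps $\B$ onto another coideal subalgebra
of $\Y$. Its modules pull back to $\B$-modules, so the results below
apply to them as well.

\section{$K$-matrices in representations}
\label{sec:rep}

From now on all modules are finite-dimensional. For a $\Y$-module $V$ we
denote by $V(a)$ and $V^{\psi}$ its pullbacks by $\tau_a$ and $\psi$, and
by $V^*$ the dual module defined by $S$. Then $V^{**}=V(-h)$, and the
canonical maps
\[
\ev:V^*\ot V\to\C,\qquad \coev:\C\to V\ot V^*
\]
are homomorphisms. If $M$ is a $\B$-module, then so is $M\ot V$, and
$B(u)$ defines a series $B_{M,V}(u)$ with coefficients in
$\End(M\ot V)$. We use similar notation for the other series. Note that
$B_{\C,V}(u)=K_V(u)$ and $B_{M,\C}(u)=1$.

\subsection{Endomorphisms of tensor products}

Let $\A$ denote either $\B$ or $\Y$. For an $\A$-module $M$ and a
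$\Y$-module $V$ set
\[
\E=\End_{\A}(M)\ot\End_{\Y}(V).
\]
The center of $\E$ is $Z_M\ot Z_V$, where $Z_M$ and $Z_V$ are the centers
of the two factors. For $b\in\A$ we abbreviate
$\Delta_u(b)=(1\ot\tau_u)\Delta(b)\in\A\ot\Y[u]$.

\begin{prop}\label{prop:comm}
A series in $\End(M\ot V)((u^{-1}))$ commutes with all the operators
$\Delta_u(b)$, $b\in\A$, if and only if its coefficients belong to $\E$.
\end{prop}

\begin{proof}
The `if' part is clear. For the converse, let $W$ be any $\Y$-module and
suppose that $\phi\in\Hom(M\ot W,M)((u^{-1}))$ satisfies
\begin{equation}\label{phi}
\phi\,\Delta_u(b)=b\,\phi,\qquad b\in\A .
\end{equation}
We claim that the coefficients of $\phi$ lie in
$\End_{\A}(M)\ot\Hom_{\Y}(W,\C)$.

Write $\phi=u^N(\phi_0+\phi_1u^{-1}+\cdots)$. Take $x\in\kk$ and
$m\in\{2,4\}$, or $x\in\pp$ and $m\in\{3,5\}$. By
Proposition~\ref{prop:gr} there is $b\in\A\cap\Y_m$ with symbol $x\,t^m$.
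Since $db\in(\Y\ot\Y)_{m-1}$, we have
\[
\Delta_u(b)=u^m\,(1\ot x)+u^{m-1}\big(m\,(1\ot J(x))+w\big)+O(u^{m-2})
\]
for some $w\in\A\ot\U(\g)$. The element $(1\ot\ve)\Delta_u(b)=b$ does not
depend on $u$, and $m\geq2$. Therefore $(1\ot\ve)w=0$, that is,
$w\in\A\ot\g\,\U(\g)$.

The coefficient of $u^{N+m}$ in \eqref{phi} gives $\phi_0(1\ot x)=0$.
This holds for all $x\in\g$, so $\phi_0\,w=0$. The coefficient of
$u^{N+m-1}$ now gives
\[
\phi_1(1\ot x)+m\,\phi_0(1\ot J(x))=0 .
\]
Comparing the two values of $m$ we get $\phi_0(1\ot J(x))=0$. Thus the
leading coefficient of any solution of \eqref{phi} vanishes on
$M\ot\Y_+W$, where $\Y_+=\ker\ve$.

The relations $[\g,\g]=\g$ and $[\g,J(\g)]=J(\g)$ show that
$\Y_+^2=\Y_+$. Hence the submodule $W'=\Y_+W$ satisfies $\Y_+W'=W'$.
The restriction of $\phi$ to $M\ot W'$ is again a solution of
\eqref{phi}. By the previous paragraph it cannot have a nonzero leading
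coefficient, so it vanishes. Consequently, $\phi$ factors through
$M\ot W/W'$. On this space $\Delta_u(b)$ acts as $b\ot1$, and the claim
follows.

Now let $X$ be a series commuting with all $\Delta_u(b)$ on $M\ot V$.
Let ${}^*V$ be the dual module defined by $S^{-1}$, so that the pairing
$p:V\ot{}^*V\to\C$ is a homomorphism. The series $\phi=(1\ot p)(X\ot1)$
satisfies \eqref{phi} for $W=V\ot{}^*V$. The map $a\mapsto p\,(a\ot1)$
identifies $\End V$ with $\Hom(W,\C)$, and $\End_{\Y}(V)$ with
$\Hom_{\Y}(W,\C)$. So the claim shows that $X$ has coefficients in $\E$.
\end{proof}

The commutant in Proposition~\ref{prop:comm} is defined by linear
equations over $\C(u)$. The statement therefore remains valid with
$\C((u^{-1}))$ replaced by any field containing $\C(u)$.

\subsection{Rational and central factors}

\begin{thm}\label{thm:fact}
Let $V$ be a $\Y$-module. Let $X(u)$ be either the series $B_{M,V}(u)$
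for a $\B$-module $M$, or the series $\Rt_{M,V}(u)$ for a $\Y$-module $M$.
Set $Z=Z_M\ot Z_V$. Then
\begin{equation}\label{fact}
X(u)=X^{\circ}(u)\,\Phi(u),
\end{equation}
where $X^{\circ}(u)$ is an invertible rational matrix commuting with
$\E$, the series $\Phi(u)$ belongs to $1+u^{-1}Z[[u^{-1}]]$, and
\begin{equation}\label{rrat}
r(u)=\Phi(u+h)\,\Phi(u)^{-1}\in Z(u).
\end{equation}
\end{thm}

\begin{proof}
We first obtain the factorization. The series $X(u)$ commutes with $\E$.
In the first case it satisfies the intertwining relations \eqref{B4}.
In the second case it equals $R_{M^{\psi},V}(-u)$ and satisfies
\eqref{Rint2} on $M^{\psi}\ot V$; note that
$\End_{\Y}(M^{\psi})=\End_{\Y}(M)$.

In either case these conditions form a system of linear equations over
$\C(u)$ which has an invertible solution over $\C((u^{-1}))$. The
determinant is then a nonzero polynomial function on the space of
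solutions over $\C(u)$. Hence there is an invertible rational solution
$X^{\circ}(u)$. The series $\Phi=(X^{\circ})^{-1}X$ commutes with all
$\Delta_u(b)$, so it has coefficients in $\E$ by
Proposition~\ref{prop:comm}. As it also commutes with $\E$, its
coefficients lie in $Z$. By Proposition~\ref{prop:diff}(i) we may absorb
a factor into $X^{\circ}$ so that $\Phi$ has leading term $1$.

It remains to prove \eqref{rrat}. For invertible series with
coefficients in a commutative algebra, write $\Phi\sim\Phi'$ if their
ratio is rational. The factor $\Phi$ in \eqref{fact} is determined by $X$
up to this equivalence. Denote it by $\rho_{M,V}$ for $X=\Rt_{M,V}$, and
by $\Phi_V$ for $X=B_{M,V}$ with $M$ fixed. Use transposition to identify
$Z_{V^*}$ and $Z_{V^{**}}$ with $Z_V$, and let $\mu$ denote the algebra
homomorphism which multiplies two adjacent factors $Z_V$.

We shall need the following observation. Let $\xi$ be an invertible
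series with coefficients in $Z_M\ot Z_V\ot Z_V$. Suppose that for some
rational matrix $Q$ we have either
\begin{alignat*}{2}
(1\ot\ev)\,Q\,\xi&=1\ot\ev&&\qquad\text{on } M\ot V^*\ot V,\quad\text{or}\\
\xi\,Q\,(1\ot\coev)&=1\ot\coev&&\qquad\text{as maps to } M\ot V\ot V^*.
\end{alignat*}
Then $\mu(\xi)\sim1$. Indeed, in the first case
\[
(1\ot\ev)\,\mu(\xi)^{-1}_{13}=(1\ot\ev)\,\xi^{-1}=(1\ot\ev)\,Q
\]
is rational, and the linear map $\eta\mapsto(1\ot\ev)\,\eta_{13}$ is
injective on $\End(M\ot V)$. The second case is the same, with
$\eta\mapsto\eta_{12}\,(1\ot\coev)$. When we apply the observation to a
product of series of the form \eqref{fact}, all the central factors can
be collected at either end, because they commute with the rational ones.

Evaluate the second relation of \eqref{Rtcab} on $M\ot V^*\ot V$ and
compose with $1\ot\ev$. Since $\ev$ is a homomorphism, we get
\[
(1\ot\ev)\,\Rt_{13}(u)\,\Rt_{12}(u)=1\ot\ev .
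\]
Hence $\rho_{M,V}\,\rho_{M,V^*}\sim1$. Replacing $V$ by $V^*$ we deduce
that $\rho_{M,V^{**}}\sim\rho_{M,V}$. On the other hand,
$\Rt_{M,V^{**}}(u)=\Rt_{M,V}(u-h)$ by \eqref{Rtsym}. Thus
\begin{equation}\label{rho}
\rho_{M,V}(u-h)\sim\rho_{M,V}(u),
\end{equation}
which proves \eqref{rrat} for $\Rt$.

Now evaluate \eqref{B2} on $M\ot V\ot V^*$ and compose with $1\ot\coev$.
Also evaluate it on $M\ot V^{**}\ot V^*$ and compose with the evaluation
map of $V^*$. The observation gives, respectively,
\begin{align*}
\Phi_{V}(u)\,\Phi_{V^*}(u)\,\mu\big(\rho_{V,V^*}(2u)\big)&\sim1,\\
\Phi_{V^{**}}(u)\,\Phi_{V^*}(u)\,\mu\big(\rho_{V^{**},V^*}(2u)\big)&\sim1.
\end{align*}
By \eqref{Rtsym} and \eqref{rho} we have
$\rho_{V^{**},V^*}(u)\sim\rho_{V,V^*}(u-h)\sim\rho_{V,V^*}(u)$.
Therefore $\Phi_{V^{**}}\sim\Phi_V$. Finally,
$B_{M,V^{**}}(u)=B_{M,V}(u-h)$ by \eqref{B3}. Hence
$\Phi_V(u-h)\sim\Phi_V(u)$, which proves \eqref{rrat} for $B$.
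\end{proof}

\subsection{Summation theorem}

By Theorem~\ref{thm:fact} and Proposition~\ref{prop:diff}(ii), the series
$\Rt_{V,W}(u)$ and $R_{V,W}(u)=\Rt_{V^{\psi},W}(-u)$ are summable, with
meromorphic sums $\Rt^{\pm}_{V,W}(u)$ and $R^{\pm}_{V,W}(u)$. The
existence of meromorphic $R$-matrices with these asymptotics is the
theorem of \cite{gtw}. We can now prove its boundary counterpart.

\begin{thm}\label{thm:sum}
Let $M$ be a $\B$-module and let $V,W$ be $\Y$-modules.

{\rm(i)} The series $B_{M,V}(u)$ is summable. Its two sums are the
meromorphic functions on $\C$
\begin{equation}\label{Bpm}
B^{+}_{M,V}(u)=B^{\circ}(u)\prod_{n\geq0}r(u+nh)^{-1},\qquad
B^{-}_{M,V}(u)=B^{\circ}(u)\prod_{n\geq1}r(u-nh),
\end{equation}
where $B^{\circ}(u)$ and $r(u)$ are the rational functions of
Theorem~\ref{thm:fact}. The poles of $B^{\pm}_{M,V}(u)$ and of its inverse
lie in finitely many progressions $a\mp h\,\mathbb Z_{\geq0}$.

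{\rm(ii)} The functions $B^{\pm}_{M,V}(u)$ are natural in $M$ and $V$, and
they tend to $1$ as $\re u\to\pm\infty$. Away from their poles they are
$\B$-homomorphisms $M\ot V(u)\to M\ot V^{\psi}(-u)$. They satisfy
\begin{gather}
B^{\pm}_{M,V(a)}(u)=B^{\pm}_{M,V}(u+a),\label{m1}\\
B^{\pm}_{M,V\ot W}(u)=
B^{\pm}_{M,W}(u)\,\Rt^{\pm}_{V,W}(2u)\,B^{\pm}_{M,V}(u),\label{m2}\\
B^{\pm}_{M\ot W,V}(u)=
\Rt^{\pm}_{W,V}(u)\,B^{\pm}_{M,V}(u)\,R^{\mp}_{W,V}(-u),\label{m3}\\
B^{\mp}_{M,V^{\psi}}(-u)\,B^{\pm}_{M,V}(u)=1,\label{m4}
\end{gather}
as well as the reflection equation on $M\ot V\ot W$,
\begin{multline}\label{m5}
R^{\epsilon}_{V,W}(u-v)\,B^{\pm}_{M,W}(v)\,\Rt^{\pm}_{V,W}(u+v)\,
B^{\pm}_{M,V}(u)\\
=B^{\pm}_{M,V}(u)\,\Rt^{\pm}_{V,W}(u+v)\,B^{\pm}_{M,W}(v)\,
R^{\epsilon}_{V,W}(u-v),
\end{multline}
for either choice of the sign $\epsilon$.

{\rm(iii)} For each sign, $B^{\pm}_{M,V}(u)$ is the only family of
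meromorphic functions which is natural in $M$ and $V$, tends to $1$ as
$\re u\to\pm\infty$, has the homomorphism property of {\rm(ii)}, and
satisfies \eqref{m1} and \eqref{m2}.
\end{thm}

\begin{proof}
Part (i) is immediate from Theorem~\ref{thm:fact} and
Proposition~\ref{prop:diff}(ii).

For (ii), naturality and the relations \eqref{B1}--\eqref{B4}, evaluated
on modules, are polynomial identities between summable series in the
single variable $u$. Summation respects products and real affine
substitutions with arbitrary complex shifts. So the same identities hold
for the sums in a sector, and hence on $\C$ by analytic continuation.
This gives all the assertions except \eqref{m5}.

In the same way, \eqref{Rint} shows that if $a$ is not a pole, then
$R^{\epsilon}_{V,W}(a)$ followed by the permutation of the factors is a
$\Y$-homomorphism $V(a)\ot W\to W\ot V(a)$. By naturality it intertwines
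$B^{\pm}_{M,V(a)\ot W}(v)$ and $B^{\pm}_{M,W\ot V(a)}(v)$. Express both
operators by \eqref{m1} and \eqref{m2}, use \eqref{Rtsym}, and put
$a=u-v$. The result is \eqref{m5}.

To prove (iii), let $B'_{M,V}(u)$ be another such family, say for the sign
$+$. Fix $M$ and put $\xi_V(u)=B^{+}_{M,V}(u)^{-1}B'_{M,V}(u)$. This
function commutes with all $\Delta_u(b)$ and, by naturality, with $\E$.
Proposition~\ref{prop:comm}, applied over the field of meromorphic
functions, shows that it takes values in $Z_M\ot Z_V$. So \eqref{m2}
gives
\[
B'_{M,V^*\ot V}(u)=B^{+}_{M,V^*\ot V}(u)\,\xi_{V}(u)_{13}\,\xi_{V^*}(u)_{12}.
\]
The function $B'_{M,\C}(u)$ tends to $1$ and is idempotent by \eqref{m2},
so it equals $1$. Composing the last display with $1\ot\ev$ and using
naturality, we obtain $\xi_V\,\xi_{V^*}=1$. Hence $\xi_{V^{**}}=\xi_V$,
and by \eqref{m1} this means that $\xi_V(u-h)=\xi_V(u)$. A periodic
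function which tends to $1$ as $\re u\to+\infty$ is identically $1$.
\end{proof}

\begin{cor}\label{cor:gamma}
If $M$ and $V$ are irreducible, then there are complex numbers $a_i,b_i$
$(i=1,\dots,m)$ with $\sum a_i=\sum b_i$ such that
\[
B^{+}_{M,V}(u)=B^{\circ}(u)\prod_{i=1}^m
\frac{\Gamma\big(\frac{u-a_i}{h}\big)}{\Gamma\big(\frac{u-b_i}{h}\big)},
\qquad
B^{-}_{M,V}(u)=B^{\circ}(u)\prod_{i=1}^m
\frac{\Gamma\big(1-\frac{u-b_i}{h}\big)}{\Gamma\big(1-\frac{u-a_i}{h}\big)}.
\]
\end{cor}

\begin{proof}
By Schur's lemma, $Z=\C$. Write $r(u)=\prod_i(u-a_i)/(u-b_i)$. The
equality $\sum a_i=\sum b_i$ holds because $r(u)=1+O(u^{-2})$. The two
products of Gamma functions satisfy $\Phi(u+h)=r(u)\Phi(u)$, and by
Stirling's formula they tend to $1$ as $\re u\to+\infty$ and
$\re u\to-\infty$, respectively. So they coincide with the products in
\eqref{Bpm}.
\end{proof}

We now compare the two sums. Set
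\[
\eta_{M,V}(u)=B^{-}_{M,V}(u)^{-1}\,B^{+}_{M,V}(u)
=\prod_{n\in\mathbb Z}r(u+nh)^{-1}.
\]

\begin{cor}\label{cor:stokes}
{\rm(i)} The function $\eta_{M,V}(u)$ takes values in $Z_M\ot Z_V$ and is a
rational function of $e^{2\pi iu/h}$.

{\rm(ii)} If $\eta_{M,V}(u)=1$, then $B_{M,V}(u)$ is rational. Otherwise it
has zero radius of convergence.

{\rm(iii)} For every $\g$ and $\theta$ there is a module $V$ such that
$K_V(u)$ has zero radius of convergence.
\end{cor}

\begin{proof}
The function $\eta_{M,V}=\Phi^+/\Phi^-$ has period $h$. In a period strip
it has finitely many poles and tends to $1$ at both ends. This gives (i).

If $\Phi^+=\Phi^-$, then this meromorphic function tends to $1$ as
$u\to\infty$ in every direction. So it is rational, and $\Phi$ is its
expansion. If the series $B_{M,V}(u)$ converges, then its two sums agree
and $\eta_{M,V}=1$. This proves (ii).

If (iii) failed, then all $K_V(u)$ would be rational by (ii). By
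\eqref{Kfus} all $R_{V,W}(u)$ would then be rational. But it is proved in
\cite{gtw} that there is no family of rational $R$-matrices which is
natural in $V,W$ and satisfies \eqref{Rint} and \eqref{Rcab}.
\end{proof}

For irreducible $M$ and $V$ the function $\eta_{M,V}(u)$ is a scalar. In
the notation of Corollary~\ref{cor:gamma},
\[
\eta_{M,V}(u)=\prod_{i=1}^m
\frac{\sin\big(\pi(u-b_i)/h\big)}{\sin\big(\pi(u-a_i)/h\big)}.
\]
These functions give a necessary condition for two modules to be linked.

\begin{cor}\label{cor:link}
If $M$ and $M'$ are composition factors of an indecomposable
$\B$-module, then $\eta_{M,V}(u)=\eta_{M',V}(u)$ for every irreducible
$\Y$-module $V$.
\end{cor}

\begin{proof}
Let $N$ be the indecomposable module. The algebra $Z_N$ is local and
$Z_V=\C$. So $\eta_{N,V}(u)$ is the sum of a scalar function and a
nilpotent operator. By naturality it induces $\eta_{M,V}(u)$ on $M\ot V$
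and $\eta_{M',V}(u)$ on $M'\ot V$. Both therefore equal that scalar
function.
\end{proof}

\end{document}
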